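# Smoothness and finite-size convergence of the thermal structure factor of the Lieb-Liniger gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamical structure factor of the repulsive Lieb-Liniger gas in thermal equilibrium. For every coupling, density and positive temperature, we prove that its thermodynamic limit is infinitely differentiable in momentum $k\neq0$ and in frequency. The zero-temperature threshold singularities thus survive in no derivative. The underlying bound on the decay in time has an explicit rate which, at given density, is independent of the coupling. We also give a broadening of the finite-size Bethe sum that converges at each frequency, with an error exponentially small in the square root of the system size.

---

Bosons confined to one dimension form one of the few strongly correlated systems whose measured response can be compared with an exactly solvable model [1]. In the ground state this response is well charted. It has power-law singularities with known exponents along Lieb's two dispersion branches [2], and its lineshapes can be obtained by summing over Bethe states [3].

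Bragg experiments [4], however, take place at finite temperature. Panfil and Caux [5] computed the thermal response numerically from one representative eigenstate of 50 to 100 atoms, with finite-size errors of order $1/L$. They observed that the singularities become rounded. A finite spectrum must be smoothed before it is plotted, so such a calculation cannot tell whether weaker singularities remain.

The numerical summation has since been improved [6], and analytic results exist at strong coupling [7], low density [8] and small momentum [9]. Low-energy theory predicts a thermal cutoff of the power laws [2]. Exact series for static thermal correlations are known, with their convergence assumed [10], and determinant formulas cover impenetrable bosons and hard rods [11]. To our knowledge, none of this work establishes the regularity of the response at general coupling, temperature and momentum.

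Here we prove that the response is smooth for all parameters with $T>0$ and $k\ne0$. We also replace the $1/L$ error by one of order $e^{-\mathrm{const}\sqrt L}$. On a ring, thermal motion of the center of mass dephases any density wave. We transfer this decay to the infinite gas by showing that a ring of length $t^{4/3}$ already reproduces it up to time $t$.

*The model.—* With $\hbar=2m=k_B=1$ and $c>0$, the Hamiltonian on a ring of length $L$ is [12]

$$H=-\sum_{j=1}^N\partial_{x_j}^2+2c\sum_{i<j}\delta(x_i-x_j).\tag{1}$$

For quantum numbers $I_1<\dots<I_N$ in $\mathbb Z+\frac{N-1}2$, the equations

$$L\lambda_j+\sum_l2\arctan\frac{\lambda_j-\lambda_l}{c}=2\pi I_j\tag{2}$$

have a unique real solution $\lambda_1<\dots<\lambda_N$ [13]. The resulting states form an orthogonal basis [14], with momentum $P_\lambda=\sum\lambda_j$ and energy $E_\lambda=\sum\lambda_j^2$.

Fix $T=1/\beta>0$ and a real $\mu$. Put $H_\mu=H-\mu N$ and $\varrho=e^{-\beta H_\mu}/Z$, with eigenvalues $p_\lambda$ and averages $\langle\cdot\rangle$. For all $T$ and $\mu$, the quantity $T\ln Z/L$ converges to the Yang-Yang pressure [15], whose $\mu$-derivative is the density $n$.

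Throughout, $\varepsilon>0$ is small and $L$ is large. The positive constants $C,\kappa$ may change from line to line and depend on $c,T,\mu,\varepsilon$. Exponential Chebyshev inequalities give, for a suitable $C_0$,

$$\begin{aligned}
\mathrm{Tr}\big[e^{-\beta H_\mu}(1+N^2)\,\mathbf 1(\max(N,H)>C_0L)\big]&\le e^{-L},\\
\big\langle N^2\,\mathbf 1(N>(n+\varepsilon)L)\big\rangle&\le e^{-\kappa L}.
\end{aligned}\tag{3}$$

Note also that $Z\ge1$.

Let $\hat\rho_k=\sum_je^{ikx_j}$ with $0\ne k\in\frac{2\pi}L\mathbb Z$, and let $\omega_{\lambda'\lambda}=E_{\lambda'}-E_\lambda$. The structure factor is

$$S_L(k,\omega)=\frac{2\pi}L\sum_{\lambda,\lambda'}p_\lambda|\langle\lambda'|\hat\rho_k|\lambda\rangle|^2\,\delta(\omega-\omega_{\lambda'\lambda}).\tag{4}$$

We study it through the symmetrized time correlator

$$F_L(k,t)=\int\frac{d\omega}{2\pi}e^{-i\omega t-\beta\omega/2}S_L
=\frac1L\sum_{\lambda,\lambda'}\sqrt{p_\lambda p_{\lambda'}}\,|\langle\lambda'|\hat\rho_k|\lambda\rangle|^2e^{-it\omega_{\lambda'\lambda}}.\tag{5}$$

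*Results: momentum space.—* Define

$$\Delta_k=\frac{k^2}{n}\sqrt{\frac T{32}},\qquad \tau_L=\Big(\frac{\beta^2nL^3}{32k^2}\Big)^{1/4}.\tag{6}$$

Our main result has three parts. The constants are uniform for $k$ in compact sets that exclude $0$.

**(a)** There is a function $S(k,\omega)$, jointly $C^\infty$ for $k\neq0$, such that $S_L(k_L,\cdot)\to S(k,\cdot)$ whenever $L\to\infty$ and $k_L\to k\ne0$. The convergence holds against continuous functions of compact support.

**(b)** The correlator $F$ associated with $S$ as in (5) obeys

$$|F(k,t)|\le C\exp\big[-(1-\varepsilon)(\Delta_k|t|)^{2/3}\big].\tag{7}$$

Consequently, for all $m\ge0$ and all $\omega$,

$$\Big|\partial_\omega^m\big[e^{-\beta\omega/2}S(k,\omega)\big]\Big|\le C\Big(\frac{1+\varepsilon}{\Delta_k}\Big)^m\Gamma\Big(\frac{3m+3}2\Big).\tag{8}$$

Thus $S$ is of Gevrey class $3/2$ in $\omega$.

**(c)** Let $\bar S_L$ be the sum (4) with the replacement

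$$\delta(v)\to e^{\beta v/2}\,\frac{\sin\tau_Lv}{\pi v}.\tag{9}$$

Then, at every frequency,

$$|\bar S_L(k,\omega)-S(k,\omega)|\le Ce^{\beta\omega/2}\exp\Big[-(1-\varepsilon)|k|\sqrt{\frac L{32n}}\,\Big].\tag{10}$$

These statements cover both Lieb branches and all umklapp points.

We begin the proof on the ring. Raising every $I_j$ by the same integer adds some $u\in\frac{2\pi}L\mathbb Z$ to all rapidities and multiplies the wave function by $e^{iu\sum x_j}$. Doing this to both states in (5) leaves the matrix element unchanged. With $Q=(P_\lambda+P_{\lambda'})/2$, their mean energy changes by $[(Q+uN)^2-Q^2]/N$, and $\omega_{\lambda'\lambda}$ changes by $2ku$.

Each orbit of pairs therefore contributes a nonnegative constant, times a phase that equals $1$ at $t=0$, times

$$\Theta(t)=\sum_ue^{-\beta(Q+uN)^2/N-2ikut}
=\frac L{\sqrt{4\pi\beta N}}\sum_{w\in\mathbb Z}e^{i\varphi_w}e^{-(2kt-wL)^2/4\beta N}.\tag{11}$$

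The second form is Poisson summation, with real phases $\varphi_w$.

Suppose $N\le(n+\varepsilon)L$ and $4|kt|\le L$. In $\Theta(0)$ all terms with $w\neq0$ are negligible. In $\Theta(t)$ the term $w=0$ is the largest, and at most one other is comparable to it. Hence $|\Theta(t)|\le3\Theta(0)e^{-k^2t^2/\beta N}$. Summing over orbits, and using $F_L(k,0)\le\langle N^2\rangle/L$ and (3), we get

$$|F_L(k,t)|\le CL\Big[e^{-k^2t^2/\beta(n+\varepsilon)L}+e^{-\kappa L}\Big].\tag{12}$$

Call $(L,\Lambda,t)$ *admissible* if $L^{1/5}\le\Lambda\le L^{1/3}$ and $4\Lambda|t|\le(1-\varepsilon)L$. The next section constructs a continuous function $F(k,t)$ with

$$|F_L(k,t)-F(k,t)|\le CL^4e^{-\beta\Lambda^2/2}\tag{13}$$

for admissible triples. It also shows that each $k$-derivative of $F$ grows at most polynomially in $t$.

Given $k$ and large $|t|$, choose $L\in\frac{2\pi}{|k|}\mathbb Z$ nearest to $(32k^2t^4/\beta^2n)^{1/3}$, and set $\Lambda=(1-\varepsilon)L/4|t|$. Then $\Lambda$ is of order $L^{1/4}$, so (12) and (13) both apply. Their exponents are $(1-O(\varepsilon))(\Delta_k|t|)^{2/3}$. Since $\varepsilon$ is arbitrary, this proves (7).

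Now define $S$ by $e^{-\beta\omega/2}S=\int dt\,e^{i\omega t}F$. Lévy's continuity theorem and (13) give the convergence in (a). Differentiation under the integral gives (8).

On an interval of momenta we have, in the supremum norm,

$$\|\partial_k^mF\|\le C_m\big(\|F\|^{1/2}\|\partial_k^{2m}F\|^{1/2}+\|F\|\big).$$

Each $k$-derivative of $F$ therefore decays faster than any power of $t$, which proves joint smoothness.

Finally, $e^{-\beta\omega/2}\bar S_L=\int_{-\tau_L}^{\tau_L}dt\,e^{i\omega t}F_L$. For $|t|\le\tau_L$ use (13) with $\Lambda=(1-\varepsilon)L/4\tau_L$, and for $|t|>\tau_L$ use (7). Since

$$\frac{\beta L^2}{32\tau_L^2}=(\Delta_k\tau_L)^{2/3}=|k|\sqrt{\frac L{32n}},$$

we obtain (10).

*Results: real space.—* Let $A_x=\sum_jg(x_j-x)$, where $g(x)=e^{-x}$ on $[0,1]$ and $g=0$ elsewhere. The Fourier transform $\hat g$ has no real zeros. Define

$$G_L(x,t)=\mathrm{Tr}\big[\varrho^{1/2}e^{itH}A_0e^{-itH}\varrho^{1/2}A_x\big]-\langle A_0\rangle^2\tag{14}$$

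for $|x|\le L/2$, and $G_L=0$ otherwise. Then $\int dx\,e^{ikx}G_L=|\hat g(k)|^2F_L(k,t)$. We show that $G_L$ has a limit $G$, and that for admissible triples

$$\int dx\,|G_L(x,t)-G(x,t)|\le CL^4e^{-\beta\Lambda^2/2}.\tag{15}$$

Setting $F=|\hat g|^{-2}\int dx\,e^{ikx}G$ then gives (13).

The bound on $k$-derivatives follows as well. Take $\Lambda=L^{1/5}$ and any $L\ge C(1+|t|)^{5/4}$. Then (15) implies $\int|G|\le CL^3$ and $\int_{|x|>L/2}|G|\le CL^4e^{-\beta L^{2/5}/2}$. All spatial moments of $|G|$ thus grow at most polynomially in $t$.

Estimate (15) rests on three properties, proved in the appendices.

**(I) Fast particles are rare.** For $\Lambda\ge1$, the thermal probability that some $|\lambda_j|$ exceeds $\Lambda$ is at most $CLe^{-\beta\Lambda^2}+e^{-L}$.

**(II) Light cone.** For an admissible triple put $s=(\frac12-\frac\varepsilon3)L$. There is a real function $\theta$, with $|\theta(\lambda)-t\lambda^2|\le e^{-\Lambda^{9/4}}$ for $|\lambda|\le\Lambda$, such that $V=\exp[-i\sum_j\theta(\lambda_j)]$ has the following property.

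Let $A$ be bounded, self-adjoint and number-conserving, and let it act in $[0,1]$. Then there is a number-conserving $A'$ acting in $[-s,s+1]$, with $\|A'\|\le\|A\|$ and

$$\|(V^\dagger AV-A')\,\mathbf 1(N\le2C_0L)\|\le e^{-L}\|A\|.\tag{16}$$

The same $A'$ works on every ring of length $L'\in[L,2L]$.

**(III) Decoupling.** Let $\Psi(X,Y)$ be the kernel of $e^{-\beta H_\mu/2}$ between particle configurations $X$ and $Y$. For an operator $O$ on functions of $(X,Y)$, put $[O]=\langle\Psi,O\Psi\rangle/Z$. Let $\ell,r$ be positive integers with $2(\ell+4r)<L$ and $r\ge\varepsilon'L$, for a fixed $\varepsilon'>0$.

There is a linear functional $W$, depending on $\ell$ and $r$ but not on $L$, such that

$$\big|[OB]-W(O)[B]\big|\le e^{-\kappa L}\|O\|\,\|B\|.\tag{17}$$

Here $O$ is any bounded operator acting on the coordinates in $[-\ell,\ell]$, and $B$ is any bounded function of the coordinates outside $[-\ell-4r,\ell+4r]$.

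Property (II) is a Lieb-Robinson bound. Such bounds are known for lattice systems and for continuum fermions with regular interactions [16], and have been used to bound finite-size errors on lattices [17]. For the contact interaction we obtain it from the Bethe wave functions.

To derive (15), work on a ring of length $L'\in[L,2L]$. Write $\simeq$ for equality up to $CL^3e^{-\beta\Lambda^2/2}$. Since $\Lambda\le L^{1/3}$, this absorbs all errors exponentially small in $L$.

By (3) we may replace $A_x$ by $\min(A_x,2C_0L)$. By (3), (I) and the accuracy of $\theta$,

$$\|(e^{-itH}-V)\varrho^{1/2}\|_2\le CL^{1/2}e^{-\beta\Lambda^2/2}$$

in the Hilbert-Schmidt norm. Hölder's inequality thus lets us replace $e^{-itH}$ by $V$ in (14), and (16) replaces $V^\dagger A_0V$ by $A'$. Since $V$ commutes with $\varrho$,

$$G_{L'}(x,t)\simeq[A'A_x]-[A'][A_x],$$

where $A'$ acts on $X$ and $A_x$ on $Y$.

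Put $\ell=\lceil s\rceil+1$ and $r=\lfloor\varepsilon L/30\rfloor$. There are two cases.

- If $|x|\ge\ell+4r+2$, apply (17) with $O=A'$, first with $B=A_x$ and then with $B=1$. This gives $G_{L'}\simeq0$.
- Otherwise apply (17) with $B=1$ and with $\ell$ replaced by $\ell+4r+3$, which is allowed because $2(\ell+8r+3)<L$. The three averages are then independent of $L'$ up to exponentially small errors.

Hence $G_{L'}\simeq G_L$ uniformly in $x$. The replacement $(L,\Lambda)\to(2L,2^{1/4}\Lambda)$ preserves admissibility. Integrating over $x$ and summing over successive doublings proves (15).

*Conclusions.—* Any positive temperature removes all singularities of the Lieb-Liniger structure factor at nonzero momentum. Its frequency derivatives are controlled by the scale $\Delta_k$, and its values can be recovered from finite rings with the error (10).

We do not claim that the exponent $2/3$ is optimal, and analyticity in $\omega$ remains open. The prefactors have not been estimated, so (10) is a convergence rate and not yet a numerical error bar. It applies to the grand-canonical sum, not to a single representative eigenstate. Combining the broadening (9) with Monte Carlo sampling of Bethe states [6] would be a natural next step.

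---

*Appendix A: fast particles.—* By (3) and reflection symmetry, it suffices to treat states with $N,E\le C_0L$ and $\lambda_N>\Lambda$. Associate with such a state the $(N-1)$-particle state $\lambda'$ with quantum numbers $I_j+\frac12$, $j<N$.

The old rapidities $\lambda_1,\dots,\lambda_{N-1}$ satisfy the equations for $\lambda'$ up to errors $\pi-2\arctan[(\lambda_N-\lambda_j)/c]\in(0,\pi)$. The Jacobian of the left side of (2) is symmetric and at least $L$. The two sets of rapidities therefore differ by at most $\pi\sqrt N/L$ in Euclidean norm.

It follows that $E_{\lambda'}\le E_\lambda-\lambda_N^2+C$, so $p_\lambda\le Ce^{-\beta\lambda_N^2}p_{\lambda'}$. Given $\lambda'$ and a unit interval containing $\lambda_N$, Eq. (2) leaves at most $CL$ values of $I_N$. Summing over $\lambda'$ and over the intervals proves (I).

*Appendix B: the light cone.—* We work first on the line. Let $\mathcal F(J)$ be the Fock space of square-integrable functions of ordered coordinates in an interval $J$.

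**The Bethe transform.** Put $f(\lambda,\nu)=1+ic/(\nu-\lambda)$. For $h\in L^2(\mathbb R^N)$, with $\hat h(\lambda)=\int e^{-i\lambda\cdot x}h\,d^Nx$, define

$$\tilde h(\lambda)=\sum_{\sigma\in S_N}\hat h(\lambda_\sigma)\prod_{a<b}f(\lambda_{\sigma a},\lambda_{\sigma b}).$$

If $h$ is supported in the ordered sector, this is its overlap with the Bethe wave function $\chi_\lambda$.

We use the orthogonality and completeness of these functions for $c>0$ [18]. They state that $h\mapsto\tilde h$ is unitary from $L^2(x_1<\dots<x_N)$ onto the symmetric functions that are square-integrable for the measure

$$\frac{d^N\lambda}{(2\pi)^NN!\prod_{a<b}|f(\lambda_a,\lambda_b)|^2}.$$

For general $h$, let $\mathcal Ph\in\mathcal F(\mathbb R)$ be the vector with transform $\tilde h$. The triangle inequality gives $\|\mathcal Ph\|\le\sqrt{N!}\,\|h\|$. Inverting the transform, for ordered $x$,

$$\mathcal Ph(x)=\sum_\sigma\int\frac{d^N\lambda}{(2\pi)^N}e^{i\lambda\cdot x}\,\hat h(\lambda_\sigma)\prod\frac{f(\lambda_b,\lambda_a)}{f(\lambda_a,\lambda_b)},$$

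where the product runs over the pairs $a<b$ whose order is reversed in $\lambda_\sigma$. Each factor equals

$$1-2c\int_0^\infty dv\,e^{-cv+i(\lambda_b-\lambda_a)v},$$

so it can only decrease $x_a$ and increase $x_b$. Thus $\mathcal Ph(x)$ involves $h$ only at permutations of points $x'$ with $x'_1\le x_1$ and $x'_N\ge x_N$. We conclude that

$$\operatorname{supp}h\subset J^N\quad\Longrightarrow\quad\mathcal Ph\in\mathcal F(J).\tag{B1}$$

**A product of states.** Define $\Phi*\Phi'=\mathcal P(\Phi\otimes\Phi')$. Its transform is a sum over partitions of the rapidities,

$$\sum_{\mathrm I,\mathrm{II}}\tilde\Phi(\lambda_{\mathrm I})\,\tilde\Phi'(\lambda_{\mathrm{II}})\prod_{a\in\mathrm I,\,b\in\mathrm{II}}f(\lambda_a,\lambda_b).\tag{B2}$$

This has the form of the two-site formula of Izergin and Korepin [19]. Our use of it is related in spirit to half-line localization in integrable field theory [20].

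The product is associative by (B2), and each $\mathcal F(J)$ is closed under it by (B1). It is the ordinary tensor product when $\Phi$ lies to the left of $\Phi'$.

For $\Phi_-\in\mathcal F((-\infty,0])$, $\Phi_+\in\mathcal F([1,\infty))$ and any $\Phi$, we have

$$A(\Phi_-*\Phi*\Phi_+)=\Phi_-*A\Phi*\Phi_+.\tag{B3}$$

Indeed, if $\Phi=\Phi_1\otimes\Phi_2\otimes\Phi_3$ is split at $0$ and $1$, the triple product equals $(\Phi_-*\Phi_1)\otimes\Phi_2\otimes(\Phi_3*\Phi_+)$.

Let $V_\phi$ multiply the transform by $\prod_j\phi(\lambda_j)$, with $\phi$ bounded. By (B2),

$$V_\phi(\Phi*\Phi')=V_\phi\Phi*V_\phi\Phi'.\tag{B4}$$

If the Fourier transform of $\phi$ is supported in $[-s,s]$, then (B1) shows that $V_\phi$ maps $\mathcal F(J)$ into $\mathcal F(J+[-s,s])$.

**Choice of $\theta$.** Let $y=\Lambda^{1/4}$. Clip the function $\lambda$ at the values $\pm(\Lambda+\Lambda^{7/8})$ and convolve it with the probability density proportional to $e^{-(\lambda/y)^4}$. Call the resulting entire function $q$, and set

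$$\theta(\lambda)=2t\int_0^\lambda q,\qquad \phi=e^{-i\theta},\qquad V=V_\phi.$$

For $|\lambda|\le\Lambda$ we have $|q(\lambda)-\lambda|\le Cye^{-\Lambda^{5/2}}$, which gives the accuracy stated in (II).

In the strip $|\mathrm{Im}\,\lambda|\le y$, scaling gives $|q'|\le C$, and hence $|q|\le(1+o(1))\Lambda$. In that strip, therefore, $|\phi|\le e^{s_0y}$ with $s_0=(\frac12-\frac\varepsilon2+o(1))L$.

Let $\phi_0$ be the convolution of $\phi$ with the de la Vallée Poussin kernel $[\cos((s-1)\lambda)-\cos(s\lambda)]/\pi\lambda^2$. Its Fourier transform is supported in $[-s,s]$. Split the cosines into exponentials and move the contours to $\mathrm{Im}\,\lambda=\pm y$. The residue at the origin gives $\phi$, and the remaining integrals give

$$\delta:=\sup_{\mathbb R}|\phi-\phi_0|\le\frac2y\,e^{-(s-1-s_0)y}\le e^{-\varepsilon L^{21/20}/7}.$$

Put $V_0=V_{\phi_0}$ and restrict to $N\le2C_0L$. Write $\approx$ for operators that differ in norm by at most $e^{CL\ln L}\delta$, taking $\|A\|=1$. This error is smaller than $e^{-L}$. Clearly $V\approx V_0$, on the line and on the ring.

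**Locality on the line.** Let $I=[-s,s+1]$ and $\hat A=V^\dagger AV$. For $\Phi_-$ to the left of $I$, $\Phi_+$ to its right and arbitrary $\Phi$, define

$$\mathcal S(\Phi_-\otimes\Phi\otimes\Phi_+)=\Phi_-*\Phi*\Phi_+.$$

On $N$ particles this linear map has norm at most $(N+1)\sqrt{N!}$.

Apply $V$ using (B4), and replace it by $V_0$ on the two outer factors. These then lie on either side of $[0,1]$, so (B3) applies. Undoing the replacement gives

$$\hat A\,\mathcal S\approx\mathcal S\,(1\otimes\hat A\otimes1).\tag{B5}$$

Let $\Pi$ project onto $\mathcal F(I)$. For $\Phi\in\mathcal F(I)$, the map $\mathcal S$ is the unitary tensor decomposition of $\mathcal F(\mathbb R)$. For any $\Phi$, splitting it at the ends of $I$ shows that $\Pi(\Phi_-*\Phi*\Phi_+)=0$ whenever an outer factor contains a particle.

Thus (B5) gives $\Pi\hat A(1-\Pi)\approx0$, and by taking adjoints, $(1-\Pi)\hat A\Pi\approx0$. Inserting this in (B5) yields

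$$\hat A\approx A':=1\otimes\Pi\hat A\Pi\otimes1,\qquad\text{and so}\qquad AV_0\approx V_0A'.\tag{B6}$$

**Passage to the ring.** Let $D=[-L'/2,L'/2]$. Reduction modulo $L'$ identifies both $\mathcal F(D)$ and $\mathcal F(D-s)$ with the Hilbert space of the ring. When $\lambda$ solves (2) on this ring, the restrictions of $\chi_\lambda$ to the two intervals give the same eigenstate.

For $\Phi\in\mathcal F(D-s)$ and $\Phi_+\in\mathcal F([L'/2-s,L'/2+s])$, define the folding map

$$\mathcal R(\Phi\otimes\Phi_+)=(\mathcal T\Phi_+)*\Phi\in\mathcal F(D-s),$$

where $\mathcal T$ translates by $-L'$. Its norm is at most $e^{CL\ln L}$. Since $\mathcal T\Phi_+$ lies to the left of $0$, Eq. (B3) gives $A\mathcal R=\mathcal RA$.

The translation multiplies $\tilde\Phi_+(\lambda_{\mathrm{II}})$ by $\prod_{b\in\mathrm{II}}e^{i\lambda_bL'}$. By the Bethe equations, this equals $\prod_{a\in\mathrm I,b\in\mathrm{II}}f(\lambda_a,\lambda_b)/f(\lambda_b,\lambda_a)$. So (B2) shows that folding preserves the overlap with every ring eigenstate.

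By completeness, $\mathcal RV_0=V_0^{\rm ring}$ on $\mathcal F(D)$. Since $I\subset D$, Eq. (B6) now gives

$$AV^{\rm ring}\approx\mathcal RAV_0\approx\mathcal RV_0A'\approx V^{\rm ring}A'.$$

This proves (II).

*Appendix C: cuts in the path integral.—* We use the Feynman-Kac formula [21]. Configurations carry the measure $dX=\sum_Nd^Nx/N!$.

A *layer* $\Gamma$ is a set of Brownian paths of duration $\beta/2$ that join the points of $X$ bijectively to those of $Y$. Its weight is the product of the bridge measures and

$$e^{\beta\mu N/2}\exp\Big[-2c\sum_{i<j}\int_0^{\beta/2}d\tau\,\delta(\gamma_i-\gamma_j)\Big].$$

The total weight is $\Psi(X,Y)$. Restricting to an event $\mathcal E$ defines $\Psi_{\mathcal E}\le\Psi$.

Pairs of layers with the same $X,Y$ carry a positive measure $\nu$ of mass $Z$, with

$$\nu(\Gamma\in\mathcal E,\ \Gamma'\in\mathcal E')=\langle\Psi_{\mathcal E},\Psi_{\mathcal E'}\rangle.$$

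An integer point is a *cut* of a layer if no path touches it. The interaction has zero range, so weights factorize at cuts.

Let $\Omega$ be an open arc of length $r\ge\varepsilon'L$. Let $d(\gamma)$ be the diameter of a path lifted to the line, and $J(x)$ the net number of rightward crossings of $x$ in a layer. Call the layer *regular* for $\Omega$ if

$$\sum_{\gamma\text{ meets }\Omega}(1+d(\gamma))^2\le C_1L,\qquad\Big|\int_\Omega J\,dx\Big|<\frac r2.\tag{C1}$$

For a pair, $J-J'$ is a constant integer. It vanishes if both layers are regular.

**Irregular layers are rare.** We claim that for large $C_1$,

$$\|\Psi_{\rm irr}\|^2\le e^{-\kappa L}Z.\tag{C2}$$

By (3) we may assume $N\le C_0L$. For small $\sigma>0$, the bridge integral of $e^{\sigma(1+d)^2}$ is at most $C$ times the heat kernel at time $\beta$. Drop the interaction, and bound the $N$-particle ideal-gas partition function by $2^Ne^{CL}$. The layers violating the first condition in (C1) then have squared norm at most $e^{CL-2\sigma C_1L}\le e^{-L}$.

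For the second condition, weight each layer by $\exp(\pm\eta\int_\Omega J)$ with $0<\eta\le1$. This adds an imaginary vector potential of size $\eta$ on $\Omega$. The resulting generator has real part at least $H_{\mu+\eta^2}$ as a quadratic form.

Applying this to the $m$-th exterior power bounds the product of the $m$ largest singular values of the weighted kernel by the corresponding product for $e^{-\beta H_{\mu+\eta^2}/2}$. By weak majorization, its squared Hilbert-Schmidt norm is at most $Z(\mu+\eta^2)$. By convexity of $\ln Z$, this is at most $e^{C\eta^2L}Z$.

The violating layers thus have squared norm at most $4e^{-\eta r+C\eta^2L}Z$. Taking $\eta$ small proves (C2).

**Regular pairs have common cuts.** Let $R\ge0$ be a function of the pair that is unaffected by changes of paths contained in $\Omega$. Let $\mathcal B$ be the event that both layers are regular but have no common cut in $\Omega$. We claim that

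$$\int_{\mathcal B}R\,d\nu\le e^{-\kappa L}\int R\,d\nu.\tag{C3}$$

The proof is by local modification, as in Kesten's pattern theorem [22].

Give an integer $a$ the zone $Q_a=[a-M-2,a+M+2]$. Call $a$ *good* if

- $Q_a\subset\Omega$;
- every path meeting $[a-1,a+1]$ has $d\le M$;
- at most $M'$ paths meet $Q_a$.

By (C1), the second requirement fails at no more than $6C_1L/M$ of the sites satisfying the first. A path meets at most $d+2M+5$ zones. Choosing first $M$ and then $M'$ large, we find at least $r/2$ good sites in every regular pair. With $b=2M+5$, at least $m=\lfloor r/2b\rfloor$ of them have disjoint zones.

Fix a set $\mathcal A$ of $j$ sites with disjoint zones. Let $\mathcal B_{\mathcal A}\subset\mathcal B$ be the event that all of them are good. Let $\mathcal C_{\mathcal A}$ be the event that all of them are common cuts and that every common cut in $\Omega$ lies in their zones. We show that

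$$\int_{\mathcal B_{\mathcal A}}R\,d\nu\le K^j\int_{\mathcal C_{\mathcal A}}R\,d\nu\tag{C4}$$

for a constant $K\ge1$.

Orient $\Gamma$ from $X$ to $Y$ and $\Gamma'$ from $Y$ to $X$, so that the pair consists of oriented loops. For each $a\in\mathcal A$, delete all paths meeting $[a-1,a+1]$, and delete the points that lose both their paths.

In the remainder, call a point a *source* if it has lost its outgoing path and a *sink* if it has lost its incoming path. These points lie at distance at least $1$ from $a$ and from the ends of $Q_a$. Since $J(a)=J'(a)$, each half of the zone contains equally many sources and sinks.

Apart from the interaction factor, $\nu$ is built from product measures for points and bridges. Integrating over pairs with a marked set of paths is therefore the same as integrating over remainders and then over their completions. We assign to the completion all interaction terms that involve a marked path.

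The completions with at most $M'$ paths inside each zone have total weight at most $C^j$. Indeed, each zone allows boundedly many connection patterns, its new points range over a bounded interval, and the interaction factor is at most $1$.

For a lower bound, join each source to a sink in the same half of its zone. Use one path if one of the two points is in $X$ and the other in $Y$. Otherwise use two paths through a new point, placed at distance at least $1$ from the ends of that half. Confine all new paths to the interior of their half.

The free weight of these completions is at least $C^{-j}$. A confined bridge has bounded mean intersection local time with any fixed path, because its density at time $\tau$ is at most $C[\tau(\beta/2-\tau)]^{-1/2}$. At most $3M'$ paths now meet each zone. By Jensen's inequality, the interaction therefore costs at most another factor $C^{-j}$.

The completed pair belongs to $\mathcal C_{\mathcal A}$ and has the same value of $R$. Its new paths can be marked in at most $2^{3M'j}$ ways. This proves (C4).

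Now sum (C4) over $\mathcal A$. Each pair in $\mathcal B$ occurs at least $\binom mj\ge(m/j)^j$ times on the left. A pair occurring on the right has at most $bj$ common cuts in $\Omega$, so it occurs at most $2^{bj}$ times. The choice $j=\lfloor m/(2^{b+1}K)\rfloor$ gives (C3) with the factor $2^{-j}$.

**Hard-wall boxes.** Let $Z_m$ be the partition function of a hard-wall box of integer length $m$, with $Z_0=1$. Let $U_m$ be the weight of its pairs with no interior common cut.

In a box $J=J'$ holds automatically, so the second condition in (C1) can be dropped. The bound $e^{-L}$ for the first condition carries over, since the box kernel is dominated by the ring kernel. The preceding argument then gives $U_m\le Ce^{-\kappa m}Z_m$.

Factorization at cuts gives $Z_{m+m'}\ge Z_mZ_{m'}$. Hence $Z_m\le e^{pm}$, where $p=\lim m^{-1}\ln Z_m<\infty$. It also gives the renewal identity

$$\sum_{m\ge0}Z_mz^m=\frac1{1-U(z)},\qquad U(z)=\sum_{m\ge1}U_mz^m.$$

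The left side has radius of convergence $e^{-p}$, while $U$ is analytic in a larger disk. By Pringsheim's theorem, $U(e^{-p})=1$. Since $U_m\ge0$ and $U_1>0$, this zero of $1-U$ is simple and is the only one on its circle. Therefore

$$Z_m=z_0\,e^{pm}\big[1+O(e^{-\kappa m})\big],\qquad z_0>0.\tag{C5}$$

*Appendix D: decoupling.—* For $i=1,\dots,4$, let $\Omega_i^+=(\ell+(i-1)r,\ell+ir)$, and let $\Omega_i^-$ be its mirror image.

For a layer with cuts in both $\Omega_1^-$ and $\Omega_1^+$, let $\alpha$ be the pair of outermost such cuts. It takes at most $r^2$ values. By (C2), and (C3) with $R=1$,

$$\Big\|\Psi-\sum_\alpha\Psi_\alpha\Big\|^2\le e^{-\kappa L}Z.\tag{D1}$$

Write $(X,Y)=(\xi,\zeta)$, where $\xi$ is the part in $[-\ell,\ell]$. For fixed $\zeta$, the function $\psi_\alpha=\Psi_\alpha(\cdot,\zeta)$ is a scalar times the hard-wall kernel of the interval enclosed by $\alpha$. If nonzero, it is positive exactly for those $\xi$ which make $|X|=|Y|$. Two nonzero functions $\psi_\alpha,\psi_{\alpha'}$ therefore have positive overlap.

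For a pair of layers with labels $\alpha,\alpha'$, define

$$o=\frac{\langle\psi_{\alpha'},O\psi_\alpha\rangle}{\langle\psi_{\alpha'},\psi_\alpha\rangle},\qquad R=\frac{\|\psi_{\alpha'}\|\,\|\psi_\alpha\|}{\langle\psi_{\alpha'},\psi_\alpha\rangle}.$$

Set $o=R=0$ if a label does not exist. Then $|o|\le R\|O\|$.

The scalars cancel in these ratios. So $o$ and $R$ depend only on $\alpha,\alpha'$ and on the points in $(-\ell-r,\ell+r)$, and not on $L$.

The $\nu$-density of $(\alpha,\alpha',\zeta)$ is $\langle\psi_{\alpha'},\psi_\alpha\rangle$. Taking $\|O\|=\|B\|=1$, we obtain from (D1) and the Cauchy-Schwarz inequality

$$[OB]=\frac1Z\int oB\,d\nu+O(e^{-\kappa L}),\qquad\int R\,d\nu\le\Big(\sum_\alpha\|\Psi_\alpha\|\Big)^2\le r^2Z.\tag{D2}$$

Let $\Omega$ be any of $\Omega_2^\pm,\Omega_4^\pm$. Regularity for $\Omega$ concerns only paths outside the interval enclosed by $\alpha$. Restricting to irregular layers thus multiplies $\psi_\alpha$ by a scalar, so that

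$$\int_{\Gamma\text{ irregular}}R\,d\nu\le\sum_{\alpha,\alpha'}\|\Psi_{\alpha,\rm irr}\|\,\|\Psi_{\alpha'}\|\le r^2\|\Psi_{\rm irr}\|\,\|\Psi\|.$$

The same holds for $\Gamma'$. By (C2) and (C3), we may therefore restrict the integral in (D2) to pairs with common cuts in all four arcs, at an exponentially small cost.

Select the innermost common cuts in $\Omega_2^\pm$ and the outermost ones in $\Omega_4^\pm$. They divide the ring into an inner piece carrying $o$, an outer piece carrying $B$, and two unconstrained hard-wall boxes of integer length greater than $r$.

Replace the partition functions of these boxes by $z_0e^{pm}$. By (C5) and (D2), the error is again exponentially small. The sums over the inner and outer cuts now separate:

$$[OB]=W_{\rm in}(O)\,W_{\rm out}(B)+O(e^{-\kappa L}).$$

The factor $1/Z$ is included in $W_{\rm out}$, so that $W_{\rm in}$ is independent of $L$.

Set $W=W_{\rm in}/W_{\rm in}(1)$. The case $O=1$ gives $W_{\rm in}(1)W_{\rm out}(B)=[B]+O(e^{-\kappa L})$. The case $B=1$ then gives $|W(O)|\le2$. Together these prove (17).
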